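\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\oM{{\overline{\cal M}}}
\def\CP{{{\mathbb C}{\rm P}}}
\def\C{{\mathbb C}}
\def\d{{\partial}}
\def\eps{{\varepsilon}}
\def\ev{{\rm ev}}
\def\res{\mathop{\rm res}}
\def\FW{F^{\rm W}}
\def\FK{F^{\rm KdV}}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\title{Polynomiality and the $r$-spin Witten conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Witten's $r$-spin conjecture, first proved by Faber, Shadrin and
Zvonkine, identifies the descendant potential of Witten's class with
the string solution of the $r$-KdV hierarchy.

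We give a short proof for all $r$ and all genera. Both series satisfy
evolution equations that are polynomial in the derivatives. For the
hierarchy this is immediate, and for Witten's class it follows from
one localization on the space of stable maps to~$\CP^1$. An elementary
argument then shows that a homogeneous series with this property is
determined by its genus~$0$ part and one number in genus~$1$.

The proof does not use Givental's group action, Teleman's
classification, double ramification cycles, or the Witten--Kontsevich
theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Polynomial potentials}

Let $F=\sum\eps^{2g}F_g$ be the descendant potential of a
cohomological field theory with unit. Because of the string equation,
certain two-point functions $w^a$ and their $x$-derivatives can replace
the times as formal coordinates. So the $w^a$ always satisfy a system
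of evolution equations, whose right-hand sides are a priori arbitrary
power series. We call $F$ {\em polynomial} if, in these right-hand
sides, $\eps^{2g}$ is accompanied by at most $2g+1$ derivatives
(Definition~\ref{Def:poly}).

\begin{theorem} \label{Thm:poly}
The potential of a cohomological field theory with unit is polynomial.
\end{theorem}

This statement is known. The question goes back to Dubrovin and
Zhang~\cite{DZ}, and Buryak, Posthuma and Shadrin~\cite{BPS} settled
the semi-simple case. Buryak and Shadrin~\cite{BS} reduced the general
case to a family of tautological relations. Blot, Lewa\'nski and
Shadrin~\cite{BLS1} reduced these to a ``master relation'' involving
double ramification cycles, which Blot, Sauvaget and
Shadrin~\cite{BSS} proved by localization on relative stable maps.

Section~\ref{Sec:loc} contains a complete and direct proof. It borrows
from~\cite{BSS} the twisting bundle, its linearization, and the use of
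Mumford's relation; earlier forms of this device appear
in~\cite{Manin,FP1,LP}. The difference is that we work with ordinary
stable maps and regard everything that happens over~$\infty$ as a
change of variables. Only the linear part of this change has to be
computed.

The main new point of the paper is that polynomiality leaves almost no
freedom:

{\em A homogeneous polynomial potential that extends the genus~$0$
$r$-spin potential and satisfies the string and dilaton equations is
determined by one genus~$1$ coefficient.}

The exact statement is Theorem~\ref{Thm:unique}.

\subsection{Witten's conjecture}

Fix $r\geq2$. Let $\FW$ be the generating series of the integrals of
Witten's $r$-spin class against monomials in $\psi$-classes, and let
$\FK$ be the string solution of the $r$-KdV hierarchy. Both are
described in Section~\ref{Sec:pot}. The following statement was
conjectured by Witten~\cite{Witten} and is Theorem~2 of Faber, Shadrin
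and Zvonkine~\cite{FSZ}.

\begin{theorem} \label{Thm:Witten}
For every $r\geq 2$ we have $\FW=\FK$.
\end{theorem}

For general~$r$, the earlier proofs known to us pass through Givental's
formula for the potential of a semi-simple Frobenius manifold, and they
have two substantial halves. First, $\FW$ is identified with this
formula. In~\cite{FSZ} this rests on the invariance of tautological
relations under Givental's group and on the vanishing theorems
of~\cite{Ionel,FP2}; one can also use Teleman's
classification~\cite{Teleman,PPZ}. Second, the formula is identified
with~$\FK$, either by Givental's theorem~\cite{Givental} or through
topological recursion, see~\cite{CCGG,ABDKS,GJYZ}.

We compare the two series directly, in three steps.

\begin{enumerate}
\item
Both series are polynomial and homogeneous (Sections~\ref{Sec:loc}
and~\ref{Sec:Witten}). They agree in genus~$0$. Suppose that they first
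differ in genus~$g$, and call the difference~$H$.

\item
Written in jet coordinates, $H$ has many derivatives in each monomial
by homogeneity, and few by polynomiality. Only one kind of leading term
satisfies both bounds (Sections~\ref{Ssec:upper}
and~\ref{Ssec:lower}).

\item
The coefficient of this term solves a first order differential
equation. The solution has the right weight only for $g=1$, where it is
excluded by the value $\left<\tau_{1,0}\right>_1=(r-1)/24$
(Section~\ref{Ssec:last}).
\end{enumerate}

As in~\cite{FSZ}, we take as known the axioms for Witten's class, the
existence of the string solution, and the genus~$0$ theory. These are
stated in Sections~\ref{Ssec:class}--\ref{Ssec:genus0}. The only other
results we quote are the virtual localization formula for~$\CP^1$ and
Mumford's relation for the Hodge bundle.

Several earlier arguments are close to ours. Blot, Lewa\'nski and
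Shadrin~\cite{BLS2} deduce the case $r=2$ from the master relation.
Buryak, Rossi and Zvonkine~\cite{BRZ} recognize the KP hierarchy from
homogeneity, commutativity and a few coefficients. Dubrovin and
Zhang~\cite{DZ} prove uniqueness for the Virasoro constraints by looking
at the highest jet in canonical coordinates. The bound~\eqref{Eq:lower}
below is a form of the dimension count of~\cite{FSZ}, and
Section~\ref{Ssec:upper} combines the flow $\d/\d t_1^0$ with the
dilaton equation as in the recursion of~\cite{LVX}.

\section{Potentials and jet coordinates}
\label{Sec:pot}

\subsection{Witten's class}
\label{Ssec:class}

Let $V$ be a finite-dimensional complex vector space with a basis
$e_0=e,e_1,\dots$ and a nondegenerate symmetric form~$\eta$. Repeated
upper and lower indices $a,b$ are summed. A {\em cohomological field
theory with unit} is a family of $S_n$-equivariant linear maps
$c_{g,n}:V^{\otimes n}\to H^{\rm even}(\oM_{g,n})$ with two properties.

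{\bf Unit.} The class $c_{g,n+1}(\alpha_1,\dots,\alpha_n,e)$ is the
pull-back of $c_{g,n}(\alpha_1,\dots,\alpha_n)$, and
$c_{0,3}(\alpha,\beta,e)=\eta(\alpha,\beta)$.

{\bf Splitting.} The pull-back of $c_{g,n}$ under a gluing map is
obtained by inserting $\eta^{ab}e_a\otimes e_b$ at the two branches of
the node.

The {\em potential} of the theory is $F=\sum\eps^{2g}F_g$, where
$$
F_g=\sum_{\substack{n\geq1\\ 2g-2+n>0}}\frac1{n!}
\int\limits_{\oM_{g,n}}\!
c_{g,n}\bigl(t(\psi_1),\dots,t(\psi_n)\bigr),
\qquad t(\psi)=\sum_{d\geq0}t_d\psi^d,\quad t_d=t_d^ae_a .
$$
Put $x=t_0^0$ and $\d_{d,a}=\d/\d t_d^a$. The letters $I,J$ stand for
pairs $(d,a)$. Let
$$
T=\sum_{d\geq0}t_{d+1}^a\d_{d,a},\qquad
K=\d_{1,0}-\sum_{d\geq0}t_d^a\d_{d,a}.
$$
The unit axiom implies the string and dilaton equations
\begin{equation} \label{Eq:string}
\d_xF=TF+\tfrac12\eta(t_0,t_0),\qquad
KF_g=(2g-2)F_g+{\rm const}.
\end{equation}

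Witten's class is a cohomological field theory with unit, with basis
$e_0,\dots,e_{r-2}$ and $\eta_{ab}=\delta_{a+b,r-2}$, such that
$c_{g,n}(e_{a_1},\dots,e_{a_n})$ has pure complex degree
$\bigl((r-2)(g-1)+\sum a_i\bigr)/r$; see~\cite{JKV,PV,Polishchuk}, and
\cite{PPZ} for the normalization. Its potential is~$\FW$.

\subsection{The string solution}

Put $\theta=\eps\sqrt{-1/r}$. We use pseudo-differential operators in
the symbol $D=\theta\d_x$, and $\res$ denotes the coefficient
of~$D^{-1}$. Let
$$
Q=D^r-\sum_{l=0}^{r-2}\gamma_lD^l,\qquad
C_{d,a}=\frac{(-r)^d}{(a+1)(a+1+r)\cdots(a+1+dr)} .
$$
A series $F$ {\em solves the $r$-KdV hierarchy} if, for some $Q$ with
$\gamma_l\in\C[[\eps,t]]$ and all~$d,a$,
\begin{equation} \label{Eq:Lax}
\theta\,\d_{d,a}Q=C_{d,a}\bigl[(Q^{d+\frac{a+1}r})_+,Q\bigr],\qquad
\d_x\d_{d,a}F=-r\,C_{d,a}\res Q^{d+\frac{a+1}r}.
\end{equation}
There is a unique solution that satisfies the string equation and
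vanishes at $t=0$, see~\cite{Witten,AvM}. This is~$\FK$. Witten sets
$\eps=1$; the parameter is restored by the first rescaling in
Section~\ref{Sec:Witten}.

\subsection{Genus zero}
\label{Ssec:genus0}

The genus~$0$ case of the conjecture, $\FW_0=\FK_0$, is proved
in~\cite{Witten,JKV}. Let $f(v)$ be the restriction of this series to
$t_0=v$, $t_1=t_2=\dots=0$. It is the polynomial potential of the
$A_{r-1}$ Frobenius manifold. Thus
$\eta(e_a\cdot e_b,e_c)=\d^3f/\d v^a\d v^b\d v^c$ defines an associative
product with unit~$e$, independent of~$v^0$, and as a $\C[v]$-algebra
$$
V\otimes\C[v]\simeq\C[v][X]/(X^{r-1}+s_1X^{r-3}+\dots+s_{r-2}),
$$
where $v^0,s_1,\dots,s_{r-2}$ are polynomial coordinates on~$V$. The
polynomial in parentheses is irreducible. Hence {\em this algebra has
no zero divisors}, and it is semi-simple for generic~$v$.

Near a semi-simple point the primitive idempotents are coordinate vector
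fields $\pi_i=\d/\d u_i$ (\cite{Dubrovin}, Lecture~3). For a vector
field~$Z$ write $Z=\sum Z_i\pi_i$. The metric is diagonal, with entries
$\eta_i=\eta(\pi_i,\pi_i)$. Let $\nabla$ be the ordinary derivative
on~$V$. The formulas for the Christoffel symbols of a diagonal metric,
together with $\nabla e=0$, give
\begin{equation} \label{Eq:nabla}
(\nabla_{\pi_i}Z)_j=\frac{\d Z_j}{\d u_i}+\Gamma_{ij}(Z_j-Z_i),\qquad
\Gamma_{ij}=\frac12\frac{\d\ln\eta_j}{\d u_i},\qquad i\neq j.
\end{equation}

\subsection{Jet coordinates}

The {\em order} of a monomial $t_{d_1}^{a_1}\cdots t_{d_n}^{a_n}$ is
$\sum d_i$. A series has order at most~$l$ if all its monomials do. We
use the same words for the variables $y_d^a$ introduced below.

The operator $T$ raises the order by exactly one, and {\em it kills only
constants}. Indeed, encode a form of degree~$n$ in the $t_d^a$ by a
symmetric tensor of series in $\xi_1,\dots,\xi_n$, with $d_i$ as the
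exponent of~$\xi_i$. Then $T$ becomes multiplication by
$\xi_1+\dots+\xi_n$. This argument works over any $\C$-algebra of
constants.

Let $F\in\C[[\eps,t]]$ satisfy the string equation. Put
$$
w=\eta^{ab}\,\d_x\d_{0,a}F\;e_b,\qquad w_k=\d_x^kw,\qquad
y_k=w_k-\delta_{k,1}e .
$$

\begin{lemma} \label{Lem:jets}
Every monomial of $y_k-t_k$ has order greater than~$k$. The $y_k^a$ are
formal coordinates over $\C[[\eps]]$, in which
$$
T=\sum_{k\geq0}y_{k+1}^a\frac{\d}{\d y_k^a},\qquad
\d_x=T+\frac{\d}{\d y_0^0}.
$$
\end{lemma}

\paragraph{Proof.} The $\d_{0,a}$ commute with~$T$. So the string
equation shows that $w-t_0$ is in the image of~$T$ and that
$\d_xw=e+Tw$. Hence $y_k=T^kw$, which gives the first claim and both
formulas. If $t_k$ is given degree $k+1$, then $t_k\mapsto y_k$ is the
identity up to terms of higher degree, so it is invertible. \qed

\begin{definition} \label{Def:poly}
A series $F=\sum\eps^{2g}F_g$ satisfying the string equation is
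{\em polynomial} if, for all $I,J,g$, the coefficient of $\eps^{2g}$ in
$\d_x\d_I\d_JF$, expanded in $\eps$ and~$y$, has order at most $2g+1$.
\end{definition}

\begin{example}
For $r=2$ the KdV equation reads
$\d_x^2\d_{1,0}F=y_0(1+y_1)+\eps^2y_3/12$. The two coefficients have
orders $1$ and~$3$.
\end{example}

\begin{lemma} \label{Lem:two}
If $F$ is polynomial, then $\d_I\d_JF=\sum\eps^{2g}\Omega_g^{IJ}(y)$,
where $\Omega_g^{IJ}$ has order at most~$2g$.
\end{lemma}

\paragraph{Proof.} With the convention $\d_{-1,a}=0$, the string
equation gives
$$
T\d_{k,a}\d_{l,b}F=\d_x\d_{k,a}\d_{l,b}F-\d_{k-1,a}\d_{l,b}F
-\d_{k,a}\d_{l-1,b}F+{\rm const}.
$$
By induction on $k+l$, the coefficient of $\eps^{2g}$ on the right has
order at most $2g+1$. In the coordinates~$y$, the operator $T$ still
raises the order by one and kills only constants. \qed

\subsection{The uniqueness theorem}

Let $V$ be the space of the $r$-spin theory. Consider the following
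conditions on a series $F=\sum\eps^{2g}F_g$ that vanishes at $t=0$.

\begin{enumerate}
\item
{\bf Homogeneity.} If $t_d^a$ has {\em weight} $d-1+\frac ar$, then
$F_g$ has weight $(2+\frac2r)(g-1)$.

\item
{\bf String and dilaton.} Equations~\eqref{Eq:string} hold.

\item
{\bf Polynomiality.} $F$ is polynomial.

\item
{\bf Initial data.} $F_0=\FW_0$, and the coefficient of $t_1^0$ in $F_1$
is $(r-1)/24$.
\end{enumerate}

\begin{theorem} \label{Thm:unique}
At most one series satisfies conditions {\rm 1--4}.
\end{theorem}

The proof is in Section~\ref{Sec:unique}. The genus~$1$ condition cannot
be dropped, since the others survive a rescaling of~$\eps$.

\section{Localization and polynomiality}
\label{Sec:loc}

In this section $F$ is the potential of an arbitrary cohomological field
theory with unit.

\subsection{Star-shaped graphs}

Fix $N\geq1$. Let $q_1,\dots,q_N$ be $V$-valued formal variables, and
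let $s,z$ be scalar variables. Given
$P_1,P_2,\ldots\in V\otimes\C[s^{\pm1}][[\eps,q]]$, define a
substitution $\sigma:\C[[\eps^2,t]]\to\C((s^{-1}))[[\eps,q,z]]$ by
$$
\sigma(\eps^2)=-s^2\eps^2,\qquad
\sigma(t_k)=\sum_{d\geq1}(d/s)^kP_d\,z^d .
$$

\begin{proposition} \label{Prop:loc}
The $P_d$ can be chosen so that

{\rm (i)} for all $I,J$ and $d\geq1$, the coefficient of $z^d$ in
$s\,\sigma(\d_x\d_I\d_JF)$ lies in $\C[s][[\eps,q]]$;

{\rm (ii)} for $d\leq N$, the part of $P_d|_{\eps=0}$ linear in $q$ is
$(-1)^dq_d$ plus a combination of $q_1,\dots,q_{d-1}$.
\end{proposition}

\paragraph{Proof.}
{\bf 1.} Let $\C^*$ act on $\CP^1$ with tangent weights $s$ at $0$ and
$-s$ at~$\infty$. Linearize ${\cal O}(-1)$ with weights $-s$ at $0$ and
$0$ at~$\infty$. For $d\geq1$, the spaces $H^1(C,\mu^*{\cal O}(-1))$ form
a vector bundle $B$ on the space $\oM_{g,3+n}(\CP^1,d)$ of stable maps
$\mu:C\to\CP^1$. Put
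$$
q(\psi)=\sum_{k=1}^Nq_k\prod_{l=1}^{k-1}(l\psi-s).
$$
(Such products imitate tangency conditions, as in~\cite{Gathmann}.) For
$I=(k,a)$ and $J=(l,b)$, let $G_d$ be the sum over $g,n\geq0$ of
$\eps^{2g}/n!$ times the equivariant integral of
$$
c_{\rm top}(B)\,\prod_{i=1}^3\ev_i^*[0]\,\prod_{i=4}^{n+3}\ev_i^*[\infty]
\cdot
c_{g,3+n}\bigl(e,\psi_2^ke_a,\psi_3^le_b,q(\psi_4),\dots,q(\psi_{n+3})\bigr)
$$
over the virtual class. Here the $\psi_i$ are those of the space of
maps, while $c_{g,3+n}$ is pulled back from $\oM_{g,3+n}$. The space of
maps is proper, so $G_d\in\C[s][[\eps,q]]$.

{\bf 2.} We compute $G_d$ by the localization formula of~\cite{GP}. It
is a sum over connected graphs, whose vertices lie over $0$ or $\infty$
and whose edges are covers of $\CP^1$ totally ramified at these points.
Write $\Lambda_h(u)=u^h-\lambda_1u^{h-1}+\dots+(-1)^h\lambda_h$. By the
normalization sequence, a vertex of genus $h$ with $m$ edges contributes
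$u^{m-1}\Lambda_h(u)$ to $c_{\rm top}(B)$, where $u$ is the weight of
${\cal O}(-1)$ at the vertex. An edge of degree $d$ contributes
$\prod_{l=1}^{d-1}(-ls/d)$.

Over $\infty$ we have $u=0$, so in a contributing graph every vertex
over $\infty$ has one edge. The graph is therefore a star. Its center is
the only vertex over~$0$. The center carries exactly the first three
markings, so it is stable. We call an edge together with its vertex over
$\infty$ a {\em ray}.

Suppose the center has genus $h$ and the rays have degrees
$d_1,\dots,d_m$. The three classes $[0]$, the bundle~$B$, and the virtual
normal bundle give the center the factor
$$
s^3\cdot(-s)^{m-1}\Lambda_h(-s)\cdot
\frac{s^{m-1}\Lambda_h(s)}{\prod_i(s/d_i-\psi_i)}
=-s\,(-s^2)^h\prod_{i=1}^m\frac{-d_is}{1-d_i\psi_i/s}.
$$
Here we used Mumford's relation
$\Lambda_h(s)\Lambda_h(-s)=(-s^2)^h$, see~\cite{Mumford}. Each of the
remaining localization factors belongs to a single ray.

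The class $c_{g,3+n}$ factors in the same way, with each ray inserting a
vector into $c_{h,3+m}$. If the vertex of the ray is stable, this is the
splitting axiom. Otherwise the vertex has genus~$0$ and at most one
marking. The ray then inserts the vector of that marking or, by the unit
axiom, the vector~$e$.

Define $P_d$ as $-ds$ times the sum of the $V$-valued contributions of
all rays of degree~$d$. A ray of genus $g'$ with $n'$ markings is counted
with the factor $\eps^{2g'}/n'!$, and with $1/d$ for the automorphisms of
its edge. Note that $P_d$ does not depend on $I,J$. Summing over $h$ and
over unordered collections of rays, we find that $G_d$ is the coefficient
of $z^d$ in $-s\,\sigma(\d_x\d_I\d_JF)$. This proves~(i).

{\bf 3.} The term in~(ii) comes from the ray of genus~$0$ with one
marking. The marking lies on the edge itself, where $\psi=s/d$. The
inverse Euler class of the edge is $(-1)^dd^{2d}/(d!^2s^{2d})$, and
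$[\infty]$ restricts to~$-s$. So the term equals
$$
(-ds)\cdot\frac1d\cdot\frac{(-1)^dd^{2d}}{d!^2s^{2d}}\cdot
\prod_{l=1}^{d-1}\Bigl(-\frac{ls}d\Bigr)\cdot(-s)\cdot q(s/d).
$$
Now $q(s/d)$ involves only $q_1,\dots,q_d$, and $q_d$ enters it with
coefficient $\prod_{l=1}^{d-1}(-ls/d)$. Multiplying out gives $(-1)^d$.
\qed

\subsection{A change of variables}

\paragraph{Proof of Theorem~\ref{Thm:poly}.}
Write $\sigma(w)=\sum_{d\geq1}Y_dz^d$. Since $\sigma$ transforms $T$ into
$s^{-1}z\,\d/\d z$ and $y_k=T^kw$, we have
\begin{equation} \label{Eq:modes}
\sigma(y_k)=s^{-k}\sum_{d\geq1}d^kY_d\,z^d .
\end{equation}
Apply~(i) to $\d_x\d_x\d_{0,b}F=\eta(e+y_1,e_b)$. It shows that the
components of $Y_d$ lie in $\C[s][[\eps,q]]$.

At $\eps=0$ the series $w-t_0$ is at least quadratic in~$t$, so $Y_d-P_d$
is a polynomial in $P_1,\dots,P_{d-1}$. By~(ii), the Jacobian matrix of
$Y_1,\dots,Y_N$ with respect to $q_1,\dots,q_N$ at $\eps=q=0$ is
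triangular, with $\pm1$ on the diagonal. Hence $\eps$ and the components
of $Y_d'=Y_d-Y_d|_{\eps=q=0}$, $d\leq N$, are formal coordinates in
$\C[s][[\eps,q]]$ {\em over the ring} $\C[s]$.

Expand $\d_x\d_I\d_JF=\sum\eps^{2g}\Phi_{g,l}(y)$, where $\Phi_{g,l}$
consists of monomials of order exactly~$l$. Let $\Phi_{g,l,N}$ be the
coefficient of $z^N$ in $\Phi_{g,l}$ after the substitution
$y_k=\sum_dd^kY_dz^d$. It is a universal complex polynomial in
$Y_1,\dots,Y_N$ of degree at most~$N$. By~(i) and~\eqref{Eq:modes},
$$
\sum_{g,l}(-\eps^2)^g\,s^{2g+1-l}\,\Phi_{g,l,N}(Y_1,\dots,Y_N)
\;\in\;\C[s][[\eps,q]]=\C[s][[\eps,Y']].
$$
So the left-hand side, as a polynomial in the independent variables~$Y'$,
contains no negative powers of~$s$. The same holds for it as a polynomial
in~$Y$, because $Y-Y'$ has entries in~$\C[s]$. Thus the polynomial
$\Phi_{g,l,N}$ is zero for $l>2g+1$ and every~$N$.

Finally, $\Phi_{g,l}$ depends only on $y_0,\dots,y_l$, and the matrix
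$(d^k)$ with $1\leq d\leq l+1$, $0\leq k\leq l$ is invertible. Therefore
$\Phi_{g,l}=0$ for $l>2g+1$. \qed

\section{A proof of Witten's conjecture}
\label{Sec:Witten}

By Theorem~\ref{Thm:unique}, it suffices to check conditions 1--4 for
both series.

\subsection{The geometric potential}

For $\FW$, condition~1 restates the degree of Witten's class,
condition~2 holds by the unit axiom, and condition~3 is
Theorem~\ref{Thm:poly}. The class $c_{1,1}(e)$ has degree~$0$, and the
splitting axiom gives its value $\eta^{ab}\eta_{ab}=r-1$. Since
$\int_{\oM_{1,1}}\psi_1=1/24$, condition~4 holds.

\subsection{The solution of the hierarchy}

For $\FK$ the four conditions are standard. We include the
verifications.

Equations~\eqref{Eq:Lax} with $d=0$ say that $w^a-\gamma_a$ is a
polynomial in the $\theta^k\d_x^k\gamma_l$ with $l>a$. Hence the
$\gamma_l$ are polynomials in the $\theta^kw_k^a$.

Let us recall why the string solution is unique. When all times but $x$
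vanish, the string equation forces $w=xe$, that is, $Q=D^r-x$. The flows
then determine~$Q$, hence $\d_xF$, hence $TF$, hence~$F$. This argument
is valid over any $\C$-algebra. So every symmetry of the equations,
finite or infinitesimal, preserves $\FK$ up to an additive constant.

For instance, there is an anti-automorphism of the algebra of operators
that fixes $D$ and the times and sends $\eps$ to $-\eps$. It preserves
residues and positive parts, and it changes the sign of both sides of the
Lax equations. Therefore $\FK$ is even in~$\eps$.

{\bf Homogeneity.} Give $D$, $Q$, $\eps$, $F$ the weights $-\frac1r$,
$-1$, $-1-\frac1r$, $-2-\frac2r$. Then~\eqref{Eq:Lax} and the string
equation are invariant under the corresponding rescaling.

{\bf String and dilaton.} The equations are also invariant when $\eps$,
$t_1^0-1$ and all other times are multiplied by~$\lambda$, and $F$
by~$\lambda^2$. The infinitesimal form of this symmetry is the dilaton
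equation.

{\bf Polynomiality.} By~\eqref{Eq:Lax}, $\theta\,\d_x\d_I\d_JF$ is a
polynomial in the $\theta^kw_k^a$. So every term of $\d_x\d_I\d_JF$
containing $\eps^{2g}$ has $2g+1$ derivatives. The substitution
$w_1=e+y_1$ does not raise the order.

{\bf Initial data.} For genus~$0$ see Section~\ref{Ssec:genus0}. The
genus~$1$ number is computed in~\cite{Witten} and~\cite{LVX}, and can be
found as follows. Give $D$ degree~$1$, so that $\theta^kw_k^a$ has degree
$r-a+k\geq2$. Then
$$
\d_x\d_{1,0}F=\frac{r^2}{r+1}\res Q^{1+1/r}
$$
has degree $r+2$. It cannot involve $\theta w_1^0$, which has degree
$r+1$, and its linear terms are multiples of $\theta^{a+2}w_{a+2}^a$. By
Lemma~\ref{Lem:jets}, its coefficient of $t_2^0$ equals its coefficient
of~$w_2^0$. To find the latter, take $Q=D^r-\gamma$ with
$\theta\d_x\gamma=k\gamma$ and work to first order in~$\gamma$. Since
$Q^{1+1/r}$ commutes with~$Q$,
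$$
Q^{1+1/r}=D^{r+1}-\gamma\,\frac{(D+k)^{r+1}-D^{r+1}}{(D+k)^r-D^r},
\qquad
\res Q^{1+1/r}=-\frac{r^2-1}{12r}\,k^2\gamma .
$$
As $\theta^2=-\eps^2/r$, the coefficient is $\eps^2(r-1)/12$.
By~\eqref{Eq:string}, it is also $2\eps^2$ times the coefficient of
$t_1^0$ in~$F_1$.

Thus Theorem~\ref{Thm:Witten} follows from Theorem~\ref{Thm:unique}.
\qed

\section{A proof of the uniqueness theorem}
\label{Sec:unique}

Suppose that two distinct series $F$ and $\widetilde F$ satisfy
conditions 1--4. Let $g\geq1$ be the first genus in which they differ,
and put $H=F_g-\widetilde F_g$.

\subsection{The difference of two potentials}

From now on $y_k$ denotes the coordinates of Lemma~\ref{Lem:jets} at
$\eps=0$, and $v_k=y_k+\delta_{k,1}e$, $v=v_0$. These are the same for
both series. All monomials are monomials in~$y$, and products of vectors
are taken at the point~$v$. For a vector field $Z=Z^a(v)e_a$ put
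$\d_Z=Z^a\d_{0,a}$. The letters $\alpha,\beta$ denote constant vectors.

By Lemma~\ref{Lem:two}, $\d_I\d_JF_0$ is a function of $v$ alone. It can
therefore be computed at $t_1=t_2=\dots=0$, where $v=t_0$.
Using~\eqref{Eq:string}, and writing partial derivatives of $f$ as
subscripts, we get
$$
\d_\alpha\d_\beta F_0=f_{\alpha\beta},\qquad
\d_{1,0}\d_\beta F_0=v^af_{a\beta}-f_\beta,\qquad
\d_{1,0}\d_xF_0=\tfrac12\eta(v,v).
$$
Differentiating these, we obtain
\begin{equation} \label{Eq:flows}
\d_\alpha v=\alpha\cdot v_1,\qquad \d_{1,0}v=v\cdot v_1,\qquad
\d_\alpha\d_\beta v=\d_x(\alpha\cdot\beta\cdot v_1).
\end{equation}

The string equation says that $\d_xH=TH$, that is, $H$ does not depend
on~$v^0$. The dilaton equation and the relation $K\d_I=\d_I(K+1)$ give
\begin{equation} \label{Eq:K}
K=\sum_kk\,v_k^a\frac{\d}{\d v_k^a},\qquad KH=(2g-2)H+{\rm const}.
\end{equation}

The variable $y_k^a$ has the same weight as~$t_k^a$. The $v^a$ have
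negative weights, so $H$ is a series in $y_1,y_2,\dots$ whose
coefficients are {\em polynomials} in~$v$. In particular, we may
specialize $v$ to any point of~$V$. Moreover, $H$ has no constant term,
and a monomial $y_{k_1}^{a_1}\cdots y_{k_n}^{a_n}$ of $H$ has order
$(2+\frac2r)(g-1)+\sum(1-\frac{a_i}r)>2g-2$. Thus
\begin{equation} \label{Eq:lower}
\mbox{every monomial of $H$ has order at least $2g-1$.}
\end{equation}

\begin{lemma} \label{Lem:E}
The following series have order at most $2g$:
$$
E=(\d_{1,0}-\d_v)\,\d_xH,\qquad
E_{\alpha\beta}=\d_\alpha\d_\beta H-\d_{\alpha\cdot\beta}\,\d_xH .
$$
\end{lemma}

\paragraph{Proof.} Subtract the identities of Lemma~\ref{Lem:two} for $F$
and~$\widetilde F$. The jet coordinates of the two series agree modulo
$\eps^{2g}$, so $\Omega_h^{IJ}=\widetilde\Omega_h^{IJ}$ for $h<g$. The
coefficient of $\eps^{2g}$ then gives
$$
\d_I\d_JH-\frac{\d\Omega_0^{IJ}}{\d v^a}\,\eta^{ab}\,\d_{0,b}\d_xH
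=\Omega_g^{IJ}-\widetilde\Omega_g^{IJ}.
$$
The right-hand side has order at most~$2g$. The two cases in the lemma
are $\Omega_0^{IJ}=\frac12\eta(v,v)$ and
$\Omega_0^{IJ}=f_{\alpha\beta}$. \qed

\begin{definition}
The {\em length} of a monomial is the number of its factors $y_k^a$ with
$k\geq1$. Its {\em excess} is its order minus its length.
\end{definition}

For a vector field $Z$ put
$$
T_Z=\sum_{k\geq1}(Z\cdot y_{k+1})^a\frac{\d}{\d y_k^a}.
$$
This operator preserves the length and raises the order and the excess by
one. For $k\geq1$, the difference
$\d_x^k(\alpha\cdot v_1)-\alpha\cdot v_{k+1}$ consists of products of at
least two derivatives of~$v$, with $k+1$ differentiations in all. So its
excess is at most $k-1$. It follows that {\em $\d_Z-T_Z$ does not raise
the excess}.

\subsection{An upper bound on the excess}
\label{Ssec:upper}

\begin{proposition} \label{Prop:upper}
All monomials of $H$ have excess at most $2g-2$. If this value is
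attained, then $H$ depends on $y_{2g-1}$.
\end{proposition}

\paragraph{Proof.} Let $L=\d_{1,0}-\d_v$. By~\eqref{Eq:flows}, $Lv=0$,
and for $k\geq1$
$$
Lv_k=\sum_{l=1}^k\binom kl v_l^a\,\d_x^{k-l}(e_a\cdot v_1)
=k\,v_k+y_k+\dots
$$
Because the product does not depend on $v^0$, the omitted monomials have
length at least~$2$. Their order is at most $k+1$, so their excess is at
most $k-1$. Hence $L=K+\ell+R$, where $\ell$ multiplies a monomial by its
length, and $R$ raises the length without raising the excess. Since
$K\d_xH=(2g-1)\d_xH$ and $\d_xH=TH$, we get
$$
E=(2g-1+\ell+R)\Bigl(T_e+y_1^a\frac{\d}{\d y_0^a}\Bigr)H .
$$

Suppose $H$ has monomials of excess at least~$\rho$. Let $n$ be the least
length among them, and let $h$ be the sum of those terms of length~$n$.
By~\eqref{Eq:lower}, $n\geq1$. The part of $E$ of length $n$ and excess
greater than $\rho$ is $(2g-1+n)\,T_eh$. It is nonzero, because $T_e$,
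like~$T$, kills only series that are independent of its variables.
Lemma~\ref{Lem:E} now gives $\rho+n+1\leq2g$. Thus $\rho\leq2g-2$. If
$\rho=2g-2$, then $n=1$ and $h$ is linear in $y_{2g-1}$. \qed

\subsection{A lower bound on the excess}
\label{Ssec:lower}

Let $m$ be the largest index such that $H$ depends on~$y_m$.
By~\eqref{Eq:lower} and Proposition~\ref{Prop:upper},
$1\leq m\leq2g-1$. Introduce the gradients
$$
A=\eta^{ab}\frac{\d H}{\d y_m^a}\,e_b,\qquad
\Theta=\eta^{ab}\frac{\d E_{\alpha\beta}}{\d y_{m+1}^a}\,e_b .
$$
The monomials of $A$ have order at least $2g-1-m$, and those of $\Theta$
have order at most $2g-1-m$.

\begin{lemma}
With $Z=\alpha\cdot\beta$ we have
\begin{equation} \label{Eq:Theta}
\Theta=\alpha\cdot\d_\beta A+\beta\cdot\d_\alpha A-Z\cdot\d_xA-\d_ZA
+(m+1)\,A\cdot\d_xZ+\nabla_{A\cdot v_1}Z .
\end{equation}
\end{lemma}

\paragraph{Proof.} Expand $E_{\alpha\beta}$ by the chain rule. In the
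terms with second derivatives of~$H$, the variable $v_{m+1}$ enters only
through $\d_\alpha v_m=\alpha\cdot v_{m+1}+\dots$ and the analogous
expressions for $\d_\beta$, $\d_Z$, $\d_x$. These give the first four
terms. In the terms with first derivatives it enters only through
$\eta(A,\d_\alpha\d_\beta v_m-\d_Z\d_xv_m)$. By~\eqref{Eq:flows}, the
second argument equals
$$
\d_x^{m+1}(Z^a\d_{0,a}v)-Z^a\d_x^{m+1}\d_{0,a}v
=(m+1)\,\d_xZ\cdot v_{m+1}+(\nabla_{v_{m+1}}Z)\cdot v_1+\dots,
$$
where the omitted terms are free of $v_{m+1}$. This gives the last two
terms, since $\eta(\nabla_\xi Z,\zeta)=f_{\alpha\beta\xi\zeta}$ is
symmetric in $\xi$ and~$\zeta$. \qed

\begin{proposition} \label{Prop:lower}
We have $m=2g-1$ and $A=\varphi\cdot v_1^{-1}$, where $\varphi(v)$ is a
nonzero polynomial vector field.
\end{proposition}

\paragraph{Proof.} Let $A'$ be the part of $A$ of maximal excess~$\rho'$.
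By~\eqref{Eq:Theta}, the part of $\Theta$ of excess $\rho'+1$ is
$$
\alpha\cdot T_\beta A'+\beta\cdot T_\alpha A'-Z\cdot T_eA'-T_ZA' .
$$
All its monomials have order at least $2g-m$, so it vanishes.

Specialize $v$ to a semi-simple point and take $\alpha=\pi_i$,
$\beta=\pi_j$ with $i\neq j$. Then $Z=0$, and the $j$th component of the
equation reads $T_{\pi_i}A'_j=0$. In the variables defined by
$y_k=\sum y_{k,i}\pi_i$ we have
$T_{\pi_i}=\sum_{k\geq1}y_{k+1,i}\,\d/\d y_{k,i}$. Hence $A'_j$ is
independent of the $y_{k,i}$ for all $i\neq j$: it depends only on
$y_{1,j},y_{2,j},\dots$

Consequently $A'$ stays nonzero when all $y_k$ with $k\geq1$ are
restricted to multiples of $e=\sum\pi_j$. So $H$ has a monomial that is a
product of one variable $y_m^a$, some variables $y_k^0$ with $k\geq1$,
and some components of~$v$, and whose excess is $\rho=m-1+\rho'$. The
weight of this monomial is at most $\rho+\frac ar$. Therefore
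$$
\rho+1>\Bigl(2+\frac2r\Bigr)(g-1)\geq2g-2 .
$$
By Proposition~\ref{Prop:upper}, $\rho=2g-2$ and $m=2g-1$. Thus $\rho'=0$
and $A=A'$.

Write $v_1=\sum p_j\pi_j$. We have shown that $A_j$ depends only on $v$
and~$p_j$. By~\eqref{Eq:K}, $KA=(2g-2-m)A=-A$. Hence
$A_j=\varphi_j/p_j$, where $\varphi=A|_{v_1=e}$. \qed

\subsection{The leading coefficient}
\label{Ssec:last}

Put $\Delta=\eta^{ab}e_a\cdot e_b$. At a semi-simple point
$\Delta=\sum\pi_j/\eta_j$.

\begin{proposition} \label{Prop:phi}
We have $\varphi=\kappa\Delta^g$ for a constant $\kappa\neq0$.
\end{proposition}

\paragraph{Proof.} Since $m=2g-1$, the series $\Theta$ has order~$0$, so
it does not depend on~$v_1$. Fix a semi-simple point and indices
$i\neq j$. Let $\alpha,\beta$ be the constant vectors equal to
$\pi_i,\pi_j$ at this point, and write $\Gamma=\Gamma_{ij}$. We evaluate
$\Theta_j$ at the point.

Apply~\eqref{Eq:nabla} to~$\alpha$. For $k\neq j$ it gives
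$\d\alpha_j/\d u_k=\delta_{ik}\Gamma$. Also
$\sum_k\d/\d u_k=\d/\d v^0$ kills~$\alpha_j$. As $\d_xu_k=p_k$, we obtain
$\d_x\alpha_j=\Gamma(p_i-p_j)$. Therefore
$$
(\d_xZ)_j=\d_x(\alpha_j\beta_j)=\Gamma(p_i-p_j),\qquad
\d_\alpha p_j=\d_x(\alpha_jp_j)=\Gamma(p_i-p_j)\,p_j .
$$
Using $\d_\alpha v=p_i\pi_i$ and~\eqref{Eq:nabla} once more, we find
\begin{eqnarray*}
(\d_\alpha A)_j
&=&\frac{p_i}{p_j}\frac{\d\varphi_j}{\d u_i}
-\frac{\varphi_j}{p_j^2}\,\d_\alpha p_j
+p_i\Gamma\Bigl(\frac{\varphi_j}{p_j}-\frac{\varphi_i}{p_i}\Bigr)\\
&=&\frac{p_i}{p_j}\frac{\d\varphi_j}{\d u_i}+\Gamma(\varphi_j-\varphi_i).
\end{eqnarray*}
At our point $Z=0$, and the last term of~\eqref{Eq:Theta} is
$\nabla_\varphi Z$. So
$$
\Theta_j=\frac{p_i}{p_j}
\Bigl(\frac{\d\varphi_j}{\d u_i}+2g\,\Gamma\varphi_j\Bigr)
+(\mbox{terms independent of }v_1).
$$
The coefficient of $p_i/p_j$ must vanish. This means that
$\eta_j^g\varphi_j$ is independent of $u_i$ for all $i\neq j$. It is also
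killed by $\sum_k\d/\d u_k=\d/\d v^0$, so it is locally a
constant~$\kappa_j$.

It follows that $\prod_j(\varphi-\kappa_j\Delta^g)$ vanishes on an open
set, and hence in $V\otimes\C[v]$. This algebra has no zero divisors, so
one of the factors is zero. \qed

\paragraph{Proof of Theorem~\ref{Thm:unique}.}
Give $e_a$ the weight $-a/r$. By the homogeneity of~$f$, weights add
under the product of vector fields. So $\Delta^g$ has weight $(2g-gr)/r$.
On the other hand, $\eta(\varphi,e_a)$ is the coefficient of
$y_{2g-1}^a$ in~$H$, which has weight $(2g-2-a)/r$. So $\varphi$ has
weight $(2g-r)/r$. Proposition~\ref{Prop:phi} therefore forces $g=1$.

For $g=1$, the coefficient of $t_1^0$ in $H$ is
$\kappa\,\eta(\Delta,e)=\kappa(r-1)\neq0$. This contradicts condition~4.
\qed

\begin{thebibliography}{99}

\bibitem{AvM} M.~Adler, P.~van Moerbeke.
{\em A matrix integral solution to two-dimensional $W_p$-gravity.}
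Comm. Math. Phys. 147 (1992).

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski,
M.~Kazarian, S.~Shadrin.
{\em KP integrability through the $x-y$ swap relation.}
arXiv:2309.12176.

\bibitem{BLS1} X.~Blot, D.~Lewa\'nski, S.~Shadrin.
{\em On the strong DR/DZ equivalence conjecture.} arXiv:2405.12334.

\bibitem{BLS2} X.~Blot, D.~Lewa\'nski, S.~Shadrin.
{\em Beyond descendants: integrable observables for cohomological field
theories.} arXiv:2605.22236.

\bibitem{BSS} X.~Blot, A.~Sauvaget, S.~Shadrin.
{\em The master relation for polynomiality and equivalences of
integrable systems.} arXiv:2406.16632.

\bibitem{BPS} A.~Buryak, H.~Posthuma, S.~Shadrin.
{\em A polynomial bracket for the Dubrovin--Zhang hierarchies.}
arXiv:1009.5351.

\bibitem{BRZ} A.~Buryak, P.~Rossi, D.~Zvonkine.
{\em Moduli spaces of residueless meromorphic differentials and the KP
hierarchy.} arXiv:2110.01419.

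\bibitem{BS} A.~Buryak, S.~Shadrin.
{\em Tautological relations and integrable systems.}
\'Epijournal G\'eom. Alg\'ebrique 8 (2024).

\bibitem{CCGG} S.~Charbonnier, N.~K.~Chidambaram, E.~Garcia-Failde,
A.~Giacchetto.
{\em Shifted Witten classes and topological recursion.}
Trans. Amer. Math. Soc. 377 (2024), 1069--1110.

\bibitem{Dubrovin} B.~Dubrovin.
{\em Geometry of 2D topological field theories.}
In: Lecture Notes in Math. 1620, Springer, 1996.

\bibitem{DZ} B.~Dubrovin, Y.~Zhang.
{\em Normal forms of hierarchies of integrable PDEs, Frobenius manifolds
and Gromov--Witten invariants.} arXiv:math/0108160.

\bibitem{FP1} C.~Faber, R.~Pandharipande.
{\em Hodge integrals and Gromov--Witten theory.}
Invent. Math. 139 (2000).

\bibitem{FP2} C.~Faber, R.~Pandharipande.
{\em Relative maps and tautological classes.}
J. Eur. Math. Soc. 7 (2005).

\bibitem{FSZ} C.~Faber, S.~Shadrin, D.~Zvonkine.
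{\em Tautological relations and the $r$-spin Witten conjecture.}
Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 621--658; arXiv:math/0612510.

\bibitem{Gathmann} A.~Gathmann.
{\em Absolute and relative Gromov--Witten invariants of very ample
hypersurfaces.} Duke Math. J. 115 (2002).

\bibitem{Givental} A.~Givental.
{\em $A_{n-1}$ singularities and $n$KdV hierarchies.}
Mosc. Math. J. 3 (2003).

\bibitem{GP} T.~Graber, R.~Pandharipande.
{\em Localization of virtual classes.} Invent. Math. 135 (1999).

\bibitem{GJYZ} S.~Guo, C.~Ji, C.~Yang, Q.~Zhang.
{\em Generalized Kontsevich model, topological recursion, and $r$-spin
theory.} arXiv:2605.02643.

\bibitem{Ionel} E.~Ionel.
{\em Topological recursive relations in $H^{2g}({\cal M}_{g,n})$.}
Invent. Math. 148 (2002).

\bibitem{JKV} T.~Jarvis, T.~Kimura, A.~Vaintrob.
{\em Moduli spaces of higher spin curves and integrable hierarchies.}
Compositio Math. 126 (2001).

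\bibitem{LVX} K.~Liu, R.~Vakil, H.~Xu.
{\em Formal pseudodifferential operators and Witten's $r$-spin numbers.}
arXiv:1112.4601.

\bibitem{LP} X.~Liu, R.~Pandharipande.
{\em New topological recursion relations.}
J. Algebraic Geom. 20 (2011).

\bibitem{Manin} Yu.~Manin.
{\em Generating functions in algebraic geometry and sums over trees.}
In: The moduli space of curves, Birkh\"auser, 1995.

\bibitem{Mumford} D.~Mumford.
{\em Towards an enumerative geometry of the moduli space of curves.}
In: Arithmetic and geometry II, Birkh\"auser, 1983.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine.
{\em Relations on $\oM_{g,n}$ via $3$-spin structures.}
J. Amer. Math. Soc. 28 (2015).

\bibitem{Polishchuk} A.~Polishchuk.
{\em Witten's top Chern class on the moduli space of higher spin curves.}
In: Frobenius manifolds, Vieweg, 2004.

\bibitem{PV} A.~Polishchuk, A.~Vaintrob.
{\em Algebraic construction of Witten's top Chern class.}
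Contemp. Math. 276 (2001).

\bibitem{Teleman} C.~Teleman.
{\em The structure of 2D semi-simple field theories.}
Invent. Math. 188 (2012).

\bibitem{Witten} E.~Witten.
{\em Algebraic geometry associated with matrix models of two-dimensional
gravity.} In: Topological methods in modern mathematics, Publish or
Perish, 1993.

\end{thebibliography}

\end{document}
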